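\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\tr}{tr}

\title{Measurement Noise Spreads the DMD Spectrum\\ Uniformly over the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic mode decomposition (DMD) describes a time series through the eigenvalues of a fitted linear model. Subtracting the overall mean is known to force these eigenvalues to be roots of unity, as in a discrete Fourier transform, whereas centering the two snapshot matrices separately does not. We show that measurement noise asymptotically erases this difference when the rank is not truncated. Let an arbitrary signal, linear or not, be observed with independent errors of bounded density. For any combination of sensors and delays that makes the snapshot matrix tall or square, the DMD eigenvalues become uniformly distributed on the unit circle, with or without centering. The bounds are non-asymptotic and depend only logarithmically on the noise level. For standard DMD and for scalar delay DMD, only logarithmically many eigenvalues stay a fixed distance from the circle. For square Hankel matrices no density is needed. For every nonconstant i.i.d.\ noise with a finite logarithmic moment, and every signal of subexponential growth, the poles of the diagonal Pad\'e approximants almost surely equidistribute on the unit circle, and the approximants converge in capacity inside it. This proves the clustering of poles observed by Froissart in 1969.
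\end{abstract}

\section{Introduction}

Experiments and simulations routinely produce long records of systems whose equations are unknown or too costly to analyze. The \emph{dynamic mode decomposition} (DMD) \cite{schmid,rowley,tu} condenses such a record into a list of eigenvalues and modes. The argument of an eigenvalue is read as a frequency, and its modulus as a rate of growth or decay. Eigenvalues near the unit circle are therefore taken as evidence of sustained oscillation. Since every measurement carries noise, it is important to know how much of the list is due to the system.

Chen, Tu and Rowley \cite{chen} found one situation in which none of it is. If the snapshots are linearly independent and their overall mean is subtracted, the eigenvalues are roots of unity and DMD is a temporal discrete Fourier transform (DFT). Hirsh, Harris, Kutz and Brunton \cite{hirsh} showed that centering the two snapshot matrices separately recovers the true spectrum of noiseless affine systems. They stressed the role of the effective rank, and they asked for a statistical theory of DMD under noise. The standard analyses of sensor noise \cite{dawson,hemati} concern the bias of a fixed number of eigenvalues. They do not describe the spectrum when the model grows with the data.

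In this work, we find the limiting spectrum of untruncated DMD with at least as many rows as columns, and show that it is the same for every system. Suppose that $N$ measurements of size $K$ carry noise of size $\sigma$. For standard DMD with $T$ snapshot pairs, we prove that with high probability
\[
 \sum_j\bigl|\log|\lambda_j|\bigr|=O\bigl(\log(NK/\sigma)\bigr),
\]
and that the arguments of the $\lambda_j$ are uniform up to $O(\sqrt{\log(NK/\sigma)/T})$. Nothing is assumed about the dynamics, and the noise may be as small as $e^{-o(T)}$. The same holds after centering, and with delay coordinates \cite{arbabi}. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Setting & Noise & Conclusion & Result\\
\midrule
$p\ge T$ or $d\ge T$ & bounded density & $\sum|\log|\lambda_j||\lesssim\log(NK/\sigma)$ & Theorem~\ref{thm:dmd}\\
$pd\ge T$ & bounded density & $\sum|\log|\lambda_j||\lesssim T^{3/4}\log(NK/\sigma)$ & Theorem~\ref{thm:dmd}\\
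$p=1$, $d=T$ & i.i.d., log moment & almost sure equidistribution & Theorem~\ref{thm:pade}\\
\bottomrule
\end{tabular}
\caption{The spectrum of DMD with $p$ sensors, $d$ delays and $T$ snapshot pairs. The first two rows hold with and without centering, and come with bounds on the angular discrepancy.}
\label{tab}
\end{table}

With one sensor and a square Hankel matrix, DMD is Prony's method, and its eigenvalues are the reciprocal poles of a diagonal Pad\'e approximant. In this form the question is much older than DMD. Froissart \cite{froissart} observed numerically that noise in a power series produces poles along the unit circle, and the effect is used to separate signal from noise \cite{bessis}. The closest results we know are the following. Barone \cite{barone} showed that the expected pole distribution concentrates on the circle for pure complex Gaussian noise. Dostoglou and Valettas \cite{dv} proved clustering for coefficients with bounded densities, but far from the diagonal of the Pad\'e table. Onatski and Uhlig \cite{ou} proved equidistribution for autoregressions fitted to stationary processes, when the order grows more slowly than the cube root of the sample size. Theorem~\ref{thm:pade} treats the diagonal itself, almost surely, with a signal present, and for every noise law with a logarithmic moment, including discrete laws. This is the moment condition of Ibragimov and Zaporozhets \cite{iz} for the zeros of random polynomials.

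As for random polynomials, we use the principle of Erd\H{o}s and Tur\'an \cite{et}: roots equidistribute when the coefficients at both ends of a polynomial are not too small. The difficulty is that our coefficients solve a structured, possibly ill-conditioned least squares problem. We show that small end coefficients produce \emph{many} small singular values, which noise does not allow. This is a quantitative form of the classical block structure of the Pad\'e table \cite{gragg}. Along the way we prove a smoothed bound, in the sense of \cite{sst}, for the least singular value of block Hankel matrices. Its scalar case is related to Rump's theorem on the structured distance to singularity \cite{rump}.

Section~\ref{sec:bg} reviews DMD and fixes the noise model. Section~\ref{sec:center} reduces centering to differencing. Section~\ref{sec:rank} shows that noisy snapshots have full effective rank. The main theorems are proved in Sections~\ref{sec:dft} and~\ref{sec:pade}, and Section~\ref{sec:ex} gives examples.

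\section{Background}\label{sec:bg}

\subsection{SVD-based DMD and the Companion Matrix}

Suppose $p$ real sensors are read at times $0,\dots,T+d-1$. We list the readings in one sequence $y_0,\dots,y_{N-1}$, where $N=p(T+d)$ and $y_{pt+i}$ is sensor $i\in\{0,\dots,p-1\}$ at time $t$. Stacking $d$ consecutive times gives snapshots of dimension $n=pd$,
\[
 \bm y_j=(y_{pj},\dots,y_{pj+n-1})^\intercal,\qquad j=0,\dots,T .
\]
Standard DMD is the case $d=1$. Put $\bm Y=[\bm y_0\cdots\bm y_T]$, $\bm Y_1=[\bm y_0\cdots\bm y_{T-1}]$ and $\bm Y_2=[\bm y_1\cdots\bm y_T]$. With $\bm\Pi=\bm I-\bm1\bm1^\intercal/T$, DMD without and with centering \cite{tu,hirsh} computes
\[
 \hat{\bm A}=\bm Y_2\bm Y_1^\dagger,\qquad \bar{\bm A}=(\bm Y_2\bm\Pi)(\bm Y_1\bm\Pi)^\dagger .
\]

We identify a vector $(q_0,\dots,q_D)$ with the polynomial $q(z)=\sum q_jz^j$. If $\bm Y_1$ has full column rank, then $\bm Y_1^\dagger\bm Y_2$ is a companion matrix with the same nonzero eigenvalues as $\hat{\bm A}$. Its characteristic polynomial is
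\begin{equation}\label{eq:chi}
 \chi=\text{the monic polynomial of degree $T$ that minimizes }\norm{\bm Y\chi}.
\end{equation}

\subsection{Measurement Noise}

\begin{definition}
The measurements are \textbf{$(K,\sigma)$-noisy} if the $y_k$ are independent, each has a density bounded by $1/\sigma$, and $\E y_k^2\le K^2$.
\end{definition}

The main example is $y_k=x_k+\xi_k$, where $x$ is any deterministic signal and the $\xi_k$ are independent Gaussian or uniform errors. For a failure probability $\delta\in(0,1)$ we set
\[
 \Lambda=\frac{8NK}{\sigma\delta}.
\]
The density bound forces $K\ge\sigma/\sqrt{12}$, so $\Lambda\ge2N/\delta$. Rescaling the data does not change the eigenvalues, so in proofs we take $\sigma=1$.

The letter $C$ denotes absolute constants that may change from line to line. A statement involving $C$ holds \emph{typically} if, for every $A$, one can choose $C=C(A)$ so that it fails with probability at most $\Lambda^{-A}$. We use a bounded number of such statements, so one fixed $A$ makes all of them true with probability at least $1-\delta$. For example, Chebyshev's inequality shows that typically $\max_k|y_k|\le\Lambda^C$.

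\subsection{Polynomials}

The Euclidean norm $\norm q$ equals the $L^2$ norm of $q$ on the unit circle with normalized arc length. The Mahler measure $M(q)=\exp\frac1{2\pi}\int_0^{2\pi}\log|q(e^{i\theta})|\,d\theta$ is multiplicative, and is unchanged by $z\mapsto z^p$. If $\deg q\le D$, then
\begin{equation}\label{eq:mahler}
 M(q)\le\norm q\le2^DM(q),\qquad |q_j|\le\binom Dj M(q).
\end{equation}
Splitting a polynomial as $u(z)=\sum_{i<p}z^iu^{(i)}(z^p)$ gives
\begin{equation}\label{eq:poly}
 \norm{u(z)v(z^p)}^2=\sum_{i<p}\norm{u^{(i)}v}^2 .
\end{equation}
We use two classical results.

\begin{theorem}[Erd\H{o}s and Tur\'an \cite{et}]\label{thm:et}
Let $\chi$ be monic of degree $m$, with roots $\lambda_j\ne0$, and put $\mathcal H(\chi)=\log\bigl(\sum_j|\chi_j|/\sqrt{|\chi_0|}\bigr)$. For every arc $I$,
\[
 \Bigl|\#\{j:\arg\lambda_j\in I\}-\frac{m|I|}{2\pi}\Bigr|\le16\sqrt{m\,\mathcal H(\chi)} .
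\]
\end{theorem}

\begin{theorem}[Remez inequality {\cite[Theorem 5.1.2]{be}}]\label{thm:remez}
If a real trigonometric polynomial of degree at most $m$ is bounded in modulus by $1$ outside a subset of $[0,2\pi)$ of measure $\omega\le\pi/2$, then it is bounded by $e^{4m\omega}$ everywhere.
\end{theorem}

\section{Centering Data}\label{sec:center}

For linearly independent snapshots, centering is the same as taking differences in time.

\begin{proposition}\label{prop:center}
Suppose $\bm Y_1$ has full column rank. Then $\bar{\bm A}$ equals the uncentered DMD matrix of the sequence $y_{k+p}-y_k$, which has $T-1$ snapshot pairs.
\end{proposition}

\begin{proof}
Let $\bm D$ be the $T\times(T-1)$ matrix with columns $\bm e_{j+1}-\bm e_j$. The snapshot matrices of the differences are $\bm Y_1\bm D$ and $\bm Y_2\bm D$. The null space of $\bm Y_1\bm\Pi$ is spanned by $\bm1$, so $\bar{\bm A}\bm Y_1\bm\Pi=\bm Y_2\bm\Pi$. Since $\bm\Pi\bm D=\bm D$, we get $\bar{\bm A}\bm Y_1\bm D=\bm Y_2\bm D$. Moreover $\bar{\bm A}$ vanishes on the orthogonal complement of $\mathrm{range}(\bm Y_1\bm\Pi)=\mathrm{range}(\bm Y_1\bm D)$. Hence $\bar{\bm A}=(\bm Y_2\bm D)(\bm Y_1\bm D)^\dagger$.
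\end{proof}

To treat both methods at once, let $w$ denote either of the sequences
\[
 w_k=y_k\qquad\text{or}\qquad w_k=y_{k+p}-y_k .
\]
For a differentiable function $R$ of $w$, define the \emph{gradient polynomial} $g_R(z)=\sum_k(\partial R/\partial w_k)z^k$. The gradient $\nabla_yR$ is the coefficient vector of $g_R$ in the first case and of $(z^p-1)g_R$ in the second. The coefficients of $g_R$ are, up to sign, partial sums of those of $(z^p-1)g_R$. In both cases, therefore,
\begin{equation}\label{eq:grad}
 \norm{g_R}\le N\norm{\nabla_yR}.
\end{equation}
If $\bm H$ has entries $w_{a+r+pj}$ and the vectors $u,v$ are held fixed, then
\begin{equation}\label{eq:bilinear}
 R=u^\intercal\bm Hv\quad\text{has}\quad g_R(z)=z^au(z)v(z^p).
\end{equation}

\section{Effective Rank of Noisy Snapshots}\label{sec:rank}

\subsection{One Recurrence Gives Many Null Vectors}

We first prove two deterministic lemmas. The first is a factor inequality of a standard type.

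\begin{lemma}\label{lem:product}
If $\deg c\le J$ and $\deg u\le D$, then $\norm c\norm u\le2^J\binom{D+J}{J}\norm{cu}$.
\end{lemma}

\begin{proof}
Let $c\neq0$. Reflecting roots in the circle gives a polynomial $\tilde c$ with $|\tilde c|=|c|$ on the circle, no roots in the open disc,  degree at most $J$, and $|\tilde c(0)|=M(c)$. The Taylor coefficients of $M(c)/\tilde c$ are dominated in modulus by those of $(1-z)^{-J}$, the first $D+1$ of which sum to $\binom{D+J}J$. Since $u=(\tilde cu)\cdot(1/\tilde c)$, Young's inequality gives $M(c)\norm u\le\binom{D+J}J\norm{cu}$. Now use \eqref{eq:mahler}.
\end{proof}

\begin{lemma}\label{lem:amplify}
Let $(a_k)$ be a real sequence, let $u\in\R^D$ be a unit vector, let $J\ge1$, and put $h=D+p(J-1)$. Suppose that
\[
 \Bigl|\sum_{r<D}u_ra_{r+pj}\Bigr|\le\epsilon\qquad\text{for }0\le j\le h+J-2 .
\]
Then $\bm H=(a_{r+pj})_{0\le r,j<h}$ has at least $J$ singular values that are at most $\epsilon\sqrt{hJ}\,2^J\binom{D+J}J$.
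\end{lemma}

\begin{proof}
For $c\in\R^J$, let $U_c\in\R^h$ be the coefficient vector of $c(z^p)u(z)$. Entry $j$ of $U_c^\intercal\bm H$ is $\sum_ic_i\sum_ru_ra_{r+p(i+j)}$, so $\norm{U_c^\intercal\bm H}\le\epsilon\sqrt{hJ}\norm c$. By \eqref{eq:poly} and Lemma~\ref{lem:product}, $\norm c\le2^J\binom{D+J}J\norm{U_c}$. The vectors $U_c$ thus form a subspace of dimension $J$, and the min--max principle applies.
\end{proof}

\subsection{Noise with a Density}

In this subsection the measurements are $(K,1)$-noisy, and $\bm H$ is an $m\times m$ matrix of one of the forms
\[
 (w_{a+r+pj})_{0\le r,j<m}\quad\text{(block Hankel)},\qquad (w_{a+p(r+j)})_{0\le r,j<m}\quad\text{(single sensor)}.
\]
We write $\bm H_h$ for its leading $h\times h$ block and $\smin$ for the least singular value.

\begin{lemma}\label{lem:anti}
\begin{enumerate}
\item[(a)] Almost surely every $\bm H_h$ is invertible. Typically $|\det\bm H_h|\ge\Lambda^{-Ch}$ for all $h\le m$.
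\item[(b)] Let $R$ be a fixed ratio of polynomials in $w$ of degree at most $4N$. Typically $\norm{g_R}\le\Lambda^C|R|$.
\item[(c)] Fix $c>0$. Typically, with $C$ independent of $c$, either $\smin(\bm H)\ge c\Lambda^{-C}$, or every pair $u,v$ of unit left and right singular vectors for $\smin(\bm H)$ satisfies $\norm{g_{u^\intercal\bm Hv}}<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bottom right entry of $\bm H_h$ contains a measurement $y_k$ that occurs in no other entry of $\bm H_h$. So $\det\bm H_h/\det\bm H_{h-1}$ equals $y_k$ plus a function of the other measurements. It has modulus at most $\epsilon$ with probability at most $2\epsilon$. Take a union bound over $h$ and multiply.

(b) We may assume $R\not\equiv0$. Fix all measurements except $y_k$. Then $|\partial_kR/R|\le\sum_\zeta|y_k-\zeta|^{-1}$, where $\zeta$ runs over the at most $8N$ complex zeros and poles. Each distance exceeds $\epsilon$ except with probability $2\epsilon$. Take a union bound over $\zeta$ and $k$, and use \eqref{eq:grad}.

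(c) The function $s=\smin(\bm H)$ is Lipschitz in $y$, so almost surely it is positive and differentiable. At such a point, the function $\norm{\bm Hv}$ with $v$ frozen touches $s$ from above. Hence $\nabla_ys=\nabla_y(u^\intercal\bm Hv)$ for every singular pair.

Fix all measurements except $y_k$. The polynomial $\det(\bm H^\intercal\bm H-\tau^2\bm I)$ has degree at most $2m$ in $y_k$, and it vanishes identically for only finitely many $\tau$. So $s$ takes almost every value at most $2m$ times, and the change of variables formula gives
\[
 \int_{\{s\le\epsilon\}}|\partial_ks|\,dy_k\le2m\epsilon .
\]
If $\norm{g_{u^\intercal\bm Hv}}\ge c$, then $|\partial_ks|\ge cN^{-3/2}$ for some $k$, by \eqref{eq:grad}. The probability that this happens together with $s\le\epsilon$ is at most $2mN^{5/2}\epsilon/c$.
\end{proof}

\begin{theorem}[Least Singular Value of Noisy Hankel Matrices]\label{thm:smin}
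If $\bm H$ is a single sensor matrix, or if $p\ge m$, then typically $\smin(\bm H)\ge\Lambda^{-C}$. In all cases, typically $\smin(\bm H)\ge\Lambda^{-Cm^{3/4}}$.
\end{theorem}

\begin{proof}
A single sensor matrix is symmetric, so we may take $u=\pm v$. The gradient polynomial is then $\pm z^av(z^p)^2$, and $\norm{v^2}\ge\norm v^2=1$ by the Cauchy--Schwarz inequality. For a block Hankel matrix with $p\ge m$, we have $\norm{u(z)v(z^p)}=1$. In both cases Lemma~\ref{lem:anti}(c) with $c=1$ gives the claim.

For a general block Hankel matrix, put $\ell=\log\Lambda$ and $B=C_1m^{3/4}\ell$, where $C_1$ will be large compared with the other constants. By Lemma~\ref{lem:anti}(c) with $c=e^{-B}$, it suffices to show that typically there is no singular pair with
\begin{equation}\label{eq:bad}
 \smin(\bm H)\le e^{-B}\qquad\text{and}\qquad\norm{u(z)v(z^p)}\le e^{-B}.
\end{equation}
We assume \eqref{eq:bad}, the bound $\max|w_k|\le\Lambda^C$, and the conclusion of Lemma~\ref{lem:anti}(a), and derive a contradiction.

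\emph{The left vector has small Mahler measure.} Since $\norm v=1$, Theorem~\ref{thm:remez} applied to $|v|^2$ shows that $|v|\ge\exp(-3m^{3/4})$ on a set of angles of measure at least $m^{-1/4}$. By \eqref{eq:poly}, each component $u^{(i)}$ satisfies $|u^{(i)}v|\le\sqrt{2m}\,e^{-B}$ on the circle. So $|u^{(i)}|\le e^{-B/2}$ on this set, while $|u^{(i)}|\le\sqrt m$ everywhere on the circle. Therefore
\[
 \log M(u^{(i)})\le-\frac{Bm^{-1/4}}{4\pi}+\frac{\log m}2\le-\mu,\qquad\mu:=\frac{C_1\sqrt m\,\ell}{20}.
\]

\emph{Its last entries are small.} Let $J=\lceil\sqrt m\,\rceil$. Each of the last $2pJ$ entries of $u$ is one of the top $2J$ coefficients of some $u^{(i)}$. By \eqref{eq:mahler}, it has modulus at most $m^{2J}e^{-\mu}\le e^{-3\mu/4}$. If $2pJ\ge m$, this contradicts $\norm u=1$. Otherwise, delete these entries and renormalize. Since $\norm{u^\intercal\bm H}\le e^{-B}$, we obtain a unit vector $\tilde u$ of length $D=m-2pJ$ with
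\[
 \Bigl|\sum_{r<D}\tilde u_rw_{a+r+pj}\Bigr|\le e^{-\mu/2}\qquad\text{for }0\le j<m .
\]

\emph{A leading minor is too small.} Put $h=D+p(J-1)$, so that $h+J-2<m$. By Lemma~\ref{lem:amplify}, $\bm H_h$ has $J$ singular values that are at most $e^{-\mu/2}\Lambda^{CJ}\le e^{-\mu/4}$. The others are at most $\Lambda^C$. Hence
\[
 |\det\bm H_h|\le e^{-J\mu/4}\Lambda^{Cm}\le\Lambda^{(C-C_1/80)m}.
\]
For large $C_1$ this contradicts Lemma~\ref{lem:anti}(a).
\end{proof}

\subsection{Arbitrary Noise}

With discrete noise a Hankel matrix can be exactly singular. Lemma~\ref{lem:amplify} will allow us to work with the \emph{number} of small singular values, which can be bounded for every noise law. The next theorem is proved in Appendix~\ref{app}.

\begin{theorem}[Few Small Singular Values]\label{thm:few}
Let $\xi_k$ be i.i.d.\ real random variables that are not almost surely constant. For every $\kappa>0$ there are $c>0$ and $m_0$ with the following property. For every $m\ge m_0$ and every deterministic real sequence $x$, with probability at least $1-e^{-cm}$, the matrix $(x_{i+j}+\xi_{i+j})_{0\le i,j<m}$ has at most $\kappa m$ singular values below $c\sqrt m$.
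\end{theorem}

\section{Noisy DMD Has the Limiting Spectrum of a Discrete Fourier Transform}\label{sec:dft}

Let the measurements be $(K,\sigma)$-noisy, with $n\ge T\ge3$. Define
\begin{equation}\label{eq:L}
 L=\begin{cases}\log\Lambda&\text{if }\max(p,d)\ge T,\\ T^{3/4}\log\Lambda&\text{otherwise.}\end{cases}
\end{equation}
Put $m=T$ if $w=y$, and $m=T-1$ if $w$ is the differenced sequence. Let $\bm W$ be the $n\times(m+1)$ matrix with entries $w_{r+pj}$ and columns $\bm w_0,\dots,\bm w_m$. Let $\chi$ be the monic minimizer of $\norm{\bm W\chi}$ of degree $m$. By \eqref{eq:chi}, Proposition~\ref{prop:center} and Lemma~\ref{lem:anti}(a), its nonzero roots are almost surely the nonzero eigenvalues of $\hat{\bm A}$ in the first case and of $\bar{\bm A}$ in the second.

Let $\bm W_\circ=[\bm w_1\cdots\bm w_{m-1}]$, and let $\bm P=\bm I-\bm W_\circ\bm W_\circ^\dagger$ be the projection onto the orthogonal complement of its range. We need two lemmas, one for each part of $\mathcal H(\chi)$.

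\begin{lemma}\label{lem:upper}
Typically $\norm\chi$, $\norm{\bm W_\circ^\dagger}$ and $1/\norm{\bm P\bm e_0}$ are at most $e^{CL}$.
\end{lemma}

\begin{proof}
Let $\bm W_1=[\bm w_0\cdots\bm w_{m-1}]$, and let $\bm W_\circ'$ be $\bm W_\circ$ without row $0$. Each has at least as many rows as columns. In each, select a square submatrix with all the columns: use rows belonging to sensor $0$ at consecutive delays if $d\ge T$, and consecutive rows otherwise. Theorem~\ref{thm:smin} shows that typically $\smin(\bm W_1)$ and $\smin(\bm W_\circ')$ are at least $e^{-CL}$. Typically also $\norm{\bm W}\le\Lambda^C$. This bounds $\norm{\bm W_\circ^\dagger}$ and $\norm\chi\le1+\norm{\bm W_1^\dagger}\norm{\bm w_m}$.

Finally, write $\bm P\bm e_0=\bm e_0-\bm W_\circ\gamma$, and let $\rho$ be its norm. The rows other than $0$ give $\norm{\bm W_\circ'\gamma}\le\rho$, so $\norm\gamma\le e^{CL}\rho$. Row $0$ then gives $1\le\rho+\norm{\bm W}\norm\gamma\le e^{CL}\rho$.
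\end{proof}

The constant coefficient of $\chi$ is a partial correlation between the first and last snapshots. To show that it is not small, we compare its first and second derivatives.

\begin{lemma}\label{lem:lower}
Typically $|\chi_0|\ge e^{-CL}$.
\end{lemma}

\begin{proof}
Define
\[
 f=\bm P\bm w_m,\qquad b=\bm P\bm w_0,\qquad\tilde b=\bm P\bm e_0,\qquad G=\ip f{\bm w_0},\qquad\tilde G=\ip f{\bm e_0}.
\]
Minimizing first over the middle coefficients of $\chi$ shows that $\chi_0=-G/\norm b^2$. Since $\norm b\le\Lambda^C$, it suffices to bound $|G|$ from below. Introduce the vectors in $\R^{m+1}$
\[
 \alpha=(0,\,-\bm W_\circ^\dagger\bm w_m,\,1),\qquad\beta=(1,\,-\bm W_\circ^\dagger\bm w_0,\,0),\qquad\tilde\beta=(0,\,-\bm W_\circ^\dagger\bm e_0,\,0).
\]
Then $f=\bm W\alpha$ and $\bm W_\circ^\intercal f=0$. Let a dot denote a variation of $w$. Differentiating these two identities gives $\bm P\dot f=\bm P\dot{\bm W}\alpha$ and $\bm W_\circ^\intercal\dot f=-\dot{\bm W}_\circ^\intercal f$. Any vector $c$ equals $\bm Pc+\bm W_\circ\bm W_\circ^\dagger c$, so
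\[
 \ip{\dot f}c=\ip{\dot{\bm W}\alpha}{\bm Pc}-\ip f{\dot{\bm W}_\circ\bm W_\circ^\dagger c}.
\]
Take $c=\bm w_0$ and $c=\bm e_0$. For $G$, add the term $\ip f{\dot{\bm w}_0}$. By \eqref{eq:bilinear},
\begin{equation}\label{eq:two}
 g_G=\alpha(z^p)b(z)+\beta(z^p)f(z),\qquad g_{\tilde G}=\alpha(z^p)\tilde b(z)+\tilde\beta(z^p)f(z).
\end{equation}
In particular $g_G(0)=f_0=\tilde G$. Both $G$ and $\tilde G$ are ratios of polynomials of degree at most $2m$. Applying Lemma~\ref{lem:anti}(b) to each, typically
\begin{equation}\label{eq:chain}
 \norm{g_G}\le\Lambda^C|G|,\qquad\norm{g_{\tilde G}}\le\Lambda^C|\tilde G|\le\Lambda^{2C}|G| .
\end{equation}

Now eliminate $f$ from \eqref{eq:two}:
\[
 \beta(z^p)g_{\tilde G}-\tilde\beta(z^p)g_G=\alpha(z^p)\bigl[\beta(z^p)\tilde b(z)-\tilde\beta(z^p)b(z)\bigr].
\]
The polynomial $\alpha$ is monic, so $M(\alpha)\ge1$. The bracket has constant term $\tilde b_0=\norm{\bm P\bm e_0}^2$. By Lemma~\ref{lem:upper} and \eqref{eq:mahler}, the right side has Mahler measure, and hence norm, at least $e^{-CL}$. By Lemma~\ref{lem:upper} and \eqref{eq:chain}, the left side has norm at most $e^{CL}|G|$.
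\end{proof}

We can now prove the first main theorem.

\begin{theorem}[Spectrum of Noisy DMD]\label{thm:dmd}
There is an absolute constant $C$ with the following property. Let the measurements be $(K,\sigma)$-noisy, let $pd\ge T\ge3$, and let $L$ be as in \eqref{eq:L}. With probability at least $1-\delta$, the matrix $\hat{\bm A}$ has exactly $m=T$ nonzero eigenvalues $\lambda_j$, counted with multiplicity, and
\begin{equation}\label{eq:main}
 \sum_{j=1}^m\bigl|\log|\lambda_j|\bigr|\le CL,\qquad
 \sup_{\text{arcs }I}\Bigl|\#\{j:\arg\lambda_j\in I\}-\frac{m|I|}{2\pi}\Bigr|\le C\sqrt{mL}.
\end{equation}
The same holds for the centered matrix $\bar{\bm A}$, with $m=T-1$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\chi_0\neq0$ and $\mathcal H(\chi)\le CL$. The angular bound is Theorem~\ref{thm:et}. For the radial bound, $M(\chi)=\prod\max(1,|\lambda_j|)$ and $|\chi_0|=\prod|\lambda_j|$, so
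\[
 \sum_j\bigl|\log|\lambda_j|\bigr|=2\log M(\chi)-\log|\chi_0|\le2\mathcal H(\chi).\qedhere
\]
\end{proof}

\begin{corollary}
On the same event, at most $CL/\epsilon$ of the $\lambda_j$ lie outside the annulus $e^{-\epsilon}\le|z|\le e^{\epsilon}$, for every $\epsilon>0$. When they are ordered by their arguments in $[0,2\pi)$, they follow the DFT frequencies:
\[
 \max_j\Bigl|\arg\lambda_j-\frac{2\pi j}m\Bigr|\le C\sqrt{L/m}.
\]
\end{corollary}

\begin{proof}
The first claim follows from the radial bound. For the second, apply the angular bound to the arcs $[0,\arg\lambda_j)$ and $[0,\arg\lambda_j]$.
\end{proof}

For a single sensor, the shape of the snapshot matrix does not matter.

\begin{corollary}[Autoregression of Any Order]
Let $p=1$ and $3\le d\le T$. With probability at least $1-\delta$, the eigenvalues of $\hat{\bm A}$ satisfy \eqref{eq:main} with $m=d$ and $L=\log\Lambda$.
\end{corollary}

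\begin{proof}
Here $\bm Y_1$ almost surely has full row rank, and $\hat{\bm A}$ is the companion matrix of the least squares regression of $y_{t+d}$ on $y_t,\dots,y_{t+d-1}$, for $0\le t<T$. Its characteristic polynomial is \eqref{eq:chi} with the roles of $d$ and $T$ exchanged.
\end{proof}

\section{Arbitrary Noise and Pad\'e Approximants}\label{sec:pade}

Take one sensor with readings $a_1,\dots,a_{2T}$, and let $d=T$. The DMD polynomial then solves
\begin{equation}\label{eq:prony}
 \sum_{j=0}^T\chi_ja_{i+j}=0,\qquad i=1,\dots,T .
\end{equation}
We allow any nonzero real solution, which covers singular snapshot matrices too.

Let $F(z)=\sum_{k\ge0}a_kz^k$ and $Q(z)=z^T\chi(1/z)$. The system \eqref{eq:prony} says that $QF-P=O(z^{2T+1})$ for some polynomial $P$ of degree at most $T$. The rational function $[T/T]=P/Q$ is the diagonal Pad\'e approximant of $F$. We say that a sequence of finite multisets, indexed by $T$, \emph{equidistributes} if their counting measures divided by $T$ converge weakly to the uniform probability measure on the unit circle.

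We first show, with no randomness, that full effective rank is enough.

\begin{proposition}\label{prop:det}
Let $(a_k)$ be real with $\limsup|a_k|^{1/k}\le1$. Suppose that for every $\kappa>0$ and all large $m$, each of the matrices $(a_{s+i+j})_{0\le i,j<m}$ with $1\le s\le m$ has at most $\kappa m$ singular values below $e^{-\kappa m}$. Then:
\begin{enumerate}
\item[(i)] the roots of any sequence of nonzero solutions of \eqref{eq:prony} equidistribute;
\item[(ii)] the poles of $[T/T]$ equidistribute;
\item[(iii)] for all $0<\rho<1$ and $\kappa>0$, the logarithmic capacity of
\[
 \bigl\{|z|\le\rho:\ |F(z)-[T/T](z)|>e^{\kappa T}\rho^{2T}\bigr\}
\]
tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $\norm\chi=1$. Fix $\kappa\in(0,1/4)$ and put $k=\lfloor\kappa T\rfloor$. We claim that, for large $T$, both the first $k$ and the last $k$ coefficients of $\chi$ include one of modulus greater than $e^{-\kappa T}$.

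If not, delete the offending block and renormalize. This gives a unit vector $u$ of length $D=T+1-k$ with
\[
 \Bigl|\sum_{r<D}u_ra_{s+r+j}\Bigr|\le e^{-\kappa T+o(T)}\qquad\text{for }0\le j<T,
\]
where $s=k+1$ or $s=1$. Let $J=\lfloor\kappa'T\rfloor$, with $0<\kappa'\le\kappa/2$ so small that $2^J\binom{D+J}J\le e^{\kappa T/2}$ for large $T$. Then $h=D+J-1$ lies in $[3T/4,T]$, and $h+J-2<T$. By Lemma~\ref{lem:amplify} with $p=1$, the matrix $(a_{s+i+j})_{0\le i,j<h}$ has $J$ singular values below $e^{-\kappa T/3}$. For large $T$ this contradicts the hypothesis with $\kappa'/3$ in place of $\kappa$, which proves the claim.

By Cauchy's estimate, $\max_{|z|=1/2}|\chi|$ and $\max_{|z|=1/2}|Q|$ are therefore at least $e^{-2\kappa T}$ for large $T$. Since $\kappa$ is arbitrary, the subharmonic functions $U_T=T^{-1}\log|\chi|$ satisfy
\[
 U_T\le\log^+|z|+o(1),\qquad\max_{|z|=1/2}U_T\ge-o(1),\qquad\max_{|z|=2}U_T\ge\log2-o(1).
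\]
By compactness of subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{hormander}, every subsequence has a further subsequence that converges in $L^1_{\rm loc}(\mathbb C)$. Its limit is a subharmonic function $U\le\log^+|z|$ with equality at a point of $|z|=1/2$ and at a point of $|z|=2$. The maximum principle gives $U=\log^+|z|$ on both sides of the circle. Hence $U_T\to\log^+|z|$ in $L^1_{\rm loc}(\mathbb C)$, and taking Laplacians proves (i). The same argument applies to $Q$.

For (ii), write $[T/T]=P_0/Q_0$ in lowest terms. Then $Q=z^\nu\omega Q_0$ for some $\nu\ge0$ and some polynomial $\omega$ with $\omega(0)\ne0$. Dividing $QF-P$ by $\omega$ shows that $z^\nu Q_0$ also solves the Pad\'e equations. Its roots equidistribute, so $\nu=o(T)$ and the roots of $Q_0$ equidistribute.

For (iii), the coefficient of $z^l$ in $QF-P$ vanishes for $l\le2T$, and is at most $e^{o(l)}$ for $l>2T$. So $|QF-P|\le e^{o(T)}\rho^{2T}$ on $|z|\le\rho$. Fix $\rho'\in(\rho,1)$ and factor $Q=Q_1Q_2$, where $Q_1$ is monic and carries the roots in $|z|\le\rho'$. Then $\deg Q_1=o(T)$, so $T^{-1}\log|Q_1|\to0$ in $L^1$ of the unit disc. The same is true of $T^{-1}\log|Q|$. Thus the functions $T^{-1}\log|Q_2|$, which are harmonic in $|z|<\rho'$, tend to zero uniformly on $|z|\le\rho$. For large $T$, the set in (iii) therefore lies in $\{|Q_1|\le e^{-\kappa T/2}\}$. This set is empty or has capacity $\exp(-\kappa T/(2\deg Q_1))$, which tends to zero.
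\end{proof}

\begin{theorem}[Froissart's Phenomenon]\label{thm:pade}
Let $a_k=x_k+\xi_k$, where $x$ is a deterministic real sequence with $\limsup|x_k|^{1/k}\le1$. Let the $\xi_k$ be i.i.d., real and not almost surely constant, with $\E\log(1+|\xi_0|)<\infty$. Then, almost surely, conclusions (i)--(iii) of Proposition~\ref{prop:det} hold. In particular, the roots of the DMD polynomials and the poles of the diagonal Pad\'e approximants equidistribute on the unit circle.
\end{theorem}

\begin{proof}
The moment condition and the Borel--Cantelli lemma give $\limsup|a_k|^{1/k}\le1$ almost surely. Fix $\kappa>0$. By Theorem~\ref{thm:few} and a union bound over $s$, the hypothesis of Proposition~\ref{prop:det} fails at a given large $m$ with probability at most $me^{-cm}$. This is summable. Apply the Borel--Cantelli lemma for each rational $\kappa>0$.
\end{proof}

The moment condition says exactly that the noise series $\sum\xi_kz^k$ has positive radius of convergence. Conclusion (iii) is not automatic for functions analytic in the disc, whose diagonal approximants can fail to converge even in measure \cite{rakhmanov}.

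\section{Examples}\label{sec:ex}

\subsection{Bounded Trajectories}

Record one coordinate of a fixed bounded trajectory. It may decay to an equilibrium, follow a limit cycle, or wander on the Lorenz attractor. Add Gaussian noise of standard deviation $\sigma\le1$, and take $d=T$ and $\delta=T^{-2}$. Then $L=O(\log(T/\sigma))$. By Theorem~\ref{thm:dmd} and the Borel--Cantelli lemma, the eigenvalues equidistribute almost surely, with or without centering, even if $\sigma=e^{-o(T)}$. The limiting distribution is the same for all three systems. By Theorem~\ref{thm:pade}, the uncentered eigenvalues also equidistribute if the errors are coin tosses $\pm\sigma$ with $\sigma$ fixed.

\subsection{The Logarithm Is Necessary}

Let $d=1$ and $n\ge2T$, and let the noise be standard Gaussian. Let the signal equal $S\bm1$ at time $0$, with $S\ge1$, and vanish afterwards. In the notation of Lemma~\ref{lem:lower}, $\chi_0=-\ip{\bm y_T}b/\norm b^2$. Given the other snapshots, this is a centered Gaussian with variance $\norm b^{-2}$.

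The span of $\bm y_1,\dots,\bm y_{T-1}$ is a uniformly random subspace of dimension less than $n/2$, independent of $\bm y_0$. By Markov's inequality, $\norm b\ge\norm{\bm y_0}/2$ with conditional probability at least $1/3$. Also $\norm{\bm y_0}\ge S\sqrt n$ with probability at least $1/2$. So with probability at least $1/9$,
\[
 \sum_j\bigl|\log|\lambda_j|\bigr|\ge\log\frac1{|\chi_0|}\ge\log\frac{S\sqrt n}2 .
\]
For fixed $\delta$ the right side has the order of $\log\Lambda$. The radial bound for standard DMD is thus sharp up to the constant.

\section{Discussion}

We have shown that untruncated DMD with a tall snapshot matrix has the same limiting spectrum as the DFT on noisy data, whatever the dynamics and whether or not the data are centered. This complements both \cite{chen} and \cite{hirsh}. Centering allows exact recovery when the data have low rank, but with noise it is truncation to the effective rank that keeps the spectrum away from the uniform law. A ring of eigenvalues on the unit circle is therefore not, by itself, evidence of oscillation. Individual eigenvalues may still be accurate, since a limiting distribution does not detect a few exceptions.

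Several questions remain. We have not treated the modes, truncated DMD, or several sensors with $pd<T$. Some condition on the shape is needed, because $\hat{\bm A}\to0$ for pure Gaussian noise with $d=1$, $p$ fixed and $T\to\infty$. We do not know whether the factor $T^{3/4}$ in \eqref{eq:L} can be removed. For discrete noise we cover only square Hankel matrices, and without a rate. Finally, the eigenvalues near the circle may have a universal radial profile at scale $1/T$, as the computations in \cite{bessis} suggest. Our bounds do not identify it.

\appendix
\section{Proof of Theorem~\ref{thm:few}}\label{app}

We use integration by parts for the resolvent, as in \cite{kkp}, and the concentration argument of Guionnet and Zeitouni \cite{gz}. The Hankel structure enters through \eqref{eq:overlap}.

Fix $\epsilon\in(0,1)$. Choose $R$ such that $\mathbb P(|\xi_0|>R)\le\epsilon$ and the law of $\xi_0$ given $|\xi_0|\le R$ is not a point mass. Let $\mathcal I=\{0\le k\le2m-2:|\xi_k|>R\}$. By Hoeffding's inequality, $|\mathcal I|\le4\epsilon m$ except with probability $e^{-4\epsilon^2m}$. Condition on such a set $\mathcal I$ and on the values $\xi_k$ for $k\in\mathcal I$. Absorb these values, and the conditional means of the others, into $x$. After rescaling by a constant, the matrix is
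\[
 \bm H=\bm X+\bm\Xi,\qquad\bm\Xi=\sum_{k\notin\mathcal I}\xi_k\bm E_k .
\]
Here $\bm X$ is deterministic and symmetric, and $\bm E_k$ has ones on the antidiagonal $i+j=k$. The $\xi_k$ are independent with mean $0$ and variance $1$, and $|\xi_k|\le R'$ for a constant $R'\geq1$. Note that $\norm{\bm E_k}\le1$ and $\sum_k\bm E_k^2=m\bm I$.

For $t>0$, put $\eta=t\sqrt m$ and write $(\bm H-i\eta)^{-1}=\bm A+i\bm B$, where
\[
 \bm A=\bm H(\bm H^2+\eta^2)^{-1},\qquad\bm B=\eta(\bm H^2+\eta^2)^{-1}.
\]
The function $\nu(t)=m^{-1}\eta\,\E\tr\bm B$ is increasing, takes values in $[0,1]$, and satisfies $t\nu'(t)=2m^{-1}\eta^2\,\E\tr\bm A^2$.

Consider $\phi_k=\tr(\bm E_k\bm A)$ as a function of $\xi_k$. Then
\[
 \phi_k'=\tr(\bm E_k\bm B\bm E_k\bm B)-\tr(\bm E_k\bm A\bm E_k\bm A),\qquad|\phi_k''|\le2m/\eta^3 .
\]
Taylor expansion at $\xi_k=0$ gives $|\E\xi_k\phi_k-\E\phi_k'|\le3R'm/\eta^3$. Summing over $k\notin\mathcal I$,
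\begin{equation}\label{eq:stein}
 \sum_{k\notin\mathcal I}\E\tr(\bm E_k\bm B\bm E_k\bm B)\le\sum_{k\notin\mathcal I}\E\tr(\bm E_k\bm A\bm E_k\bm A)+\E\tr(\bm\Xi\bm A)+\frac{6R'm^2}{\eta^3}.
\end{equation}
The first sum on the right is at most $\sum_k\E\norm{\bm E_k\bm A}_F^2=m\,\E\tr\bm A^2$. Since $\E\norm{\bm\Xi}_F\le m$ and $\norm{\bm A}_F\le\sqrt m/(2\eta)$, the next term is at most $m^{3/2}/(2\eta)$.

For the left side, write $\bm B=\sum_ib_iu_iu_i^\intercal$ with orthonormal $u_i$. The number $u_i^\intercal\bm E_ku_j$ is the $k$th coefficient of the product $u_i(z)u_j(z)$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overlap}
 \sum_{k=0}^{2m-2}\tr(\bm E_k\bm B\bm E_k\bm B)=\int_0^{2\pi}\Bigl(\sum_ib_i|u_i(e^{i\theta})|^2\Bigr)^2\frac{d\theta}{2\pi}\ge(\tr\bm B)^2 .
\end{equation}
Each term with $k\in\mathcal I$ is at most $m/\eta^2$. Multiplying \eqref{eq:stein} by $\eta^2/m^2$ and using Jensen's inequality, we obtain
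\[
 \nu(t)^2\le4\epsilon+\frac{t\nu'(t)}2+\frac t2+\frac{6R'}{t\sqrt m}.
\]
Let $t_0=\epsilon e^{-1/\epsilon}$, and average over $[t_0,\epsilon]$ with the probability measure $\epsilon\,dt/t$. The second and third terms on the right each contribute at most $\epsilon/2$. Since $\nu$ is increasing, $\nu(t_0)^2\le6\epsilon$ for all large $m$, uniformly in $\bm X$.

Finally, take $\eta=t_0\sqrt m$ and $\psi(\lambda)=\max(0,1-|\lambda|/\eta)$. Since $\psi(\lambda)\le\eta^2/(\lambda^2+\eta^2)$, we have $\E\tr\psi(\bm H)\le\sqrt{6\epsilon}\,m$. The function $\psi$ is a difference of two convex $\eta^{-1}$-Lipschitz functions. So $\tr\psi(\bm H)$ is a difference of two convex functions of $(\xi_k)$, each with Lipschitz constant at most $m/\eta=\sqrt m/t_0$.

Talagrand's inequality \cite{talagrand} states that a convex $\Gamma$-Lipschitz function of independent variables bounded by $R'$ deviates from its mean by more than $\tau$ with probability at most $C\exp(-\tau^2/(C\Gamma^2R'^2))$. Hence $\tr\psi(\bm H)\le(\sqrt6+1)\sqrt\epsilon\,m$ except with probability exponentially small in $m$. The number of singular values below $\eta/2$ is at most $2\tr\psi(\bm H)\le7\sqrt\epsilon\,m$. Choosing $\epsilon$ with $7\sqrt\epsilon\le\kappa$ and undoing the rescaling completes the proof. \qed

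\end{document}
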